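\documentclass[12pt]{iopart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Monotonicity of the nucleon flavor ratios at all scales in the statistical approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistical approach to parton distributions predicts that $\bar d/\bar u$ rises with Bjorken-$x$ and that $d/u$ falls. So far this rests on numerical evolution to a few scales. We give a model independent criterion on the input which guarantees that such a ratio stays monotonic under the complete leading order QCD evolution, gluon mixing included. We then prove that, for the statistical distributions and at every higher $Q^2$, $\bar d/\bar u$ increases strictly from 1 to 2.73 on $0<x<1$, while $d/u$ decreases strictly from 1 to 0.128. We also prove that the statement for all $x$ cannot be extended to next-to-leading order in the $\overline{\rm MS}$ scheme, where the rise of $\bar d/\bar u$ fails in every neighborhood of $x=1$.
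\end{abstract}
\maketitle

\section{Introduction}

The excess of $\bar d$ over $\bar u$ in the proton is one of the clearest nonperturbative features of the nucleon sea, and it is reviewed in Refs.~\cite{kumano,chang}. It was revealed by the NMC measurement of the Gottfried sum \cite{nmc}, and the E866 Drell-Yan data \cite{e866} later suggested that $\bar d/\bar u$ turns over at high $x$. The statistical approach \cite{bsb,bs15} leads to a different behavior. Bourrely and Soffer \cite{bs19} predicted from the ordering of its potentials that $\bar d/\bar u$ increases monotonically and that $d/u$ decreases. The final SeaQuest results \cite{seaquest}, which go from about 1.4 at $x=0.15$ to about 1.9 at $x=0.4$, favor this rise, and the model has recently been refitted \cite{b26}.

In these works the behavior above the input scale is read from curves, obtained by next-to-leading order (NLO) evolution of a fit to a few values of $Q^2$. It does not follow from the monotonicity of the input ratio. Gluons feed $\bar u$ and $\bar d$ equally, so a hard gluon pulls the ratio back towards one at high $x$, and the valence quarks radiate hard gluons. The exact results on evolution that we know concern linear properties, such as the positivity or the convexity of a distribution \cite{artru,rainaldi}, and they do not control the slope of a ratio.

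Here we prove both predictions at leading order (LO), for all $x$ and all $Q^2$ above the input scale. They hold for a family of parameters which contains those of Ref.~\cite{bs19}, and the method applies to other parametrizations. We also show that the prediction for $\bar d/\bar u$, taken for all $x$, is false at NLO. The tools come from total positivity \cite{karlin} and from the theory of self-decomposable probability laws \cite{sato}. No numerical evolution is used.

\section{Formalism}

We first write the input of Ref.~\cite{bs19} in a compact form. Let $\bar x$ be the temperature, and denote the potentials by $X_1=X_u^+$, $X_2=X_u^-=X_d^-$ and $X_3=X_d^+$. We set
\begin{equation}
\xi=\frac{x}{\bar x},\qquad \mu_i=\frac{X_i}{\bar x},\qquad n(v)=\frac{1}{e^v+1},\qquad \ell(v)=1-n(v),
\end{equation}
so that $\ell'=n\ell$ and $n(v)=e^{-v}\ell(v)$. The building blocks, all with positive normalizations, are
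\begin{eqnarray}
q_i=AX_i\,x^{b}\,n(\xi-\mu_i),\qquad \bar q_i=\bar AX_i^{-1}x^{\bar b}\,n(\xi+\mu_i),\nonumber\\
w=2\tilde A\,x^{\tilde b}\,n(\xi),\qquad G=\frac{A_G\,x^{b_G}}{e^{\xi}-1}.
\end{eqnarray}
Here $w$ is the diffractive term and $G$ is the gluon momentum density. At $Q_0^2=1\,\mbox{GeV}^2$,
\begin{eqnarray}
xu=q_1+q_2+w,\qquad xd=q_2+q_3+w,\nonumber\\
x\bar u=\bar q_1+\bar q_2+w,\qquad x\bar d=\bar q_2+\bar q_3+w .
\label{input}
\end{eqnarray}
We call $\Sigma$ the sum of all the input quark and antiquark momentum densities, strange ones included. The potentials quoted in Ref.~\cite{bs19} and the other parameters of the underlying fit \cite{bs15} are
\begin{eqnarray}
X_1=0.475,\quad X_2=0.307,\quad X_3=0.244,\quad \bar x=0.090,\nonumber\\
A=1.943,\quad \bar A=8.915,\quad \tilde A=0.147,\nonumber\\
b=0.471,\quad \bar b=1.301,\quad \tilde b=0.0431,\quad b_G=1.020 .
\label{par}
\end{eqnarray}
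The strange distributions have the same form, with exponents $0.370$ and $0.201$ and potentials $0.011$ and $0.015$. Their diffractive terms add up to
\begin{equation}
S=4\tilde A_s\,x^{\tilde b_s}n(\xi),\qquad \tilde A_s=13.689,\qquad \tilde b_s=9.065 .
\label{strange}
\end{equation}

We now turn to the evolution. We use the variables
\begin{equation}
y=\ln\frac1x,\qquad \tau=\int_{Q_0^2}^{Q^2}\frac{\alpha_s}{2\pi}\,d\ln Q'^2>0,
\end{equation}
and we write $\partial=\partial/\partial y=-\xi\,\partial/\partial\xi$ and $e_c(y)=e^{-cy}$. The symbol $*$ is the convolution on $y\ge0$. Momentum densities evolve by convolution with $p_{ab}(y)=zP_{ab}(z)$, $z=e^{-y}$. For $z<1$ the LO kernels are \cite{ap}
\begin{eqnarray}
P_{qq}=C_F\Big[\frac{2z}{1-z}+1-z\Big],\qquad P_{qg}=T_R[z^2+(1-z)^2],\nonumber\\
P_{gg}=2C_A\Big[\frac{z}{1-z}+\frac{1-z}{z}+z(1-z)\Big],\nonumber\\
P_{gq}=C_F\frac{1+(1-z)^2}{z},
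\end{eqnarray}
with the usual virtual terms at $z=1$. The number of flavors $n_f$ may increase at thresholds, where heavy quarks start from zero.

Let $K=K_\tau=\exp(\tau p_{qq})$ be the nonsinglet evolution kernel. Each of the four densities $F$ in Eq.~(\ref{input}) evolves into $K*F+r$, with the same radiated sea $r$. This sea has the form
\begin{equation}
r=m*K*e_3*G+m'*K*e_3*e_0*\Sigma ,
\label{rad}
\end{equation}
where $m$ and $m'$ are positive measures depending on $\tau$, and $m$ gives a positive mass to every interval of $(0,\infty)$.

To derive Eq.~(\ref{rad}), write the evolved gluon and singlet at evolution time $s$ as $K_s*\hat G_s$ and $K_s*\hat\Sigma_s$. Since convolutions commute,
\begin{equation}
\frac{d\hat\Sigma_s}{ds}=2n_f\,p_{qg}*\hat G_s,\qquad
\frac{d\hat G_s}{ds}=(p_{gg}-p_{qq})*\hat G_s+p_{gq}*\hat\Sigma_s ,
\end{equation}
and $r=K*p_{qg}*\int_0^\tau\hat G_s\,ds$. Because $P_{gg}>P_{qq}$ for $z<1$, the diagonal term generates convolution with a positive measure whose support contains $y=0$. We iterate in the off-diagonal kernels. They are bounded and positive, so the series converges on bounded $y$ intervals and gives
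\begin{equation}
\int_0^\tau\hat G_s\,ds=M*G+M'*p_{gq}*\Sigma ,
\end{equation}
with positive measures $M$ and $M'$, and with $0$ in the support of $M$. Equation (\ref{rad}) then follows from the identities
\begin{equation}
p_{qg}=T_R\,e_3*[\delta+2z(1-z)],\qquad p_{gq}=C_F\,e_0*[\delta+2z(1-z)],
\end{equation}
where $\delta$ is the unit mass at $y=0$.

A log-concave kernel preserves monotonic ratios. This is the simplest case of the variation diminishing property \cite{karlin}, and we need it in the following form.

\begin{lemma}\label{sign}
Let $J$ be positive and log-concave on $y>0$, and zero elsewhere. Let $\alpha$ and $\nu$ be measures on $[0,\infty)$, with $J*\alpha\ge0$ and $J*\nu>0$ for $y>0$. Suppose that for each $\lambda>0$ there is an $s_0\in[0,\infty]$ such that $\alpha-\lambda\nu$ is nonnegative below $s_0$ and nonpositive above $s_0$. Then $(J*\alpha)/(J*\nu)$ is nonincreasing in $y$.
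\end{lemma}

\noindent{\it Proof.} Put $\sigma=\alpha-\lambda\nu$ and suppose that $(J*\sigma)(y_1)<0$, which forces $s_0<y_1$. For $y_2>y_1$ let $\theta=J(y_2-s_0)/J(y_1-s_0)$. By log-concavity, $J(y_2-s)-\theta J(y_1-s)$ is nonpositive for $s\le s_0$ and nonnegative for $s\ge s_0$. Hence $(J*\sigma)(y_2)\le\theta\,(J*\sigma)(y_1)<0$. So once the ratio is below $\lambda$, it stays below $\lambda$.

\medskip
The kernel $K$ behaves as $y^{2C_F\tau-1}$ at small $y$, so it is not log-concave for small $\tau$. One integration removes this obstacle for all $\tau$.

\begin{lemma}\label{kernel}
For $c\le1/2$ the function $J_c=K*e_c$ is positive and log-concave on $y>0$. Moreover $K/J_c$ is nonincreasing, and $e^{cy}J_c$ has a finite positive limit as $y\to\infty$.
\end{lemma}

\noindent{\it Proof.} Up to a constant factor, the Laplace transform of $e^{cy}K$ is
\begin{eqnarray}
\exp\Big[-\int_0^\infty(1-e^{-Ns})\,k(s)\frac{ds}{s}\Big],\nonumber\\
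k(s)=\tau C_F\,(1+e^{-2s})\,e^{-(1/2-c)s}\,\frac{s/2}{\sinh(s/2)} .
\label{levy}
\end{eqnarray}
The function $k$ decreases to zero. So Eq.~(\ref{levy}) defines a self-decomposable law without drift \cite{sato}, whose distribution function $H$ is continuous, and positive for $y>0$. Since $J_c\propto e^{-cy}H$ and $K/J_c=H'/H$, it remains to show that $h=H'/H$ is nonincreasing.

Replace $k(s)$ by $k(\max(s,\epsilon))$. This suffices, because $H$ converges pointwise as $\epsilon\to0$ and log-concavity passes to the limit. Differentiating Eq.~(\ref{levy}) in $N$ gives $yH'=k*H'$, that is,
\begin{equation}
y\,h(y)=\int_\epsilon^\infty\Big[1-\frac{H(y-s)}{H(y)}\Big]\,|k'(s)|\,ds ,
\label{hyd}
\end{equation}
with $H=0$ at negative arguments. Thus $yh$ is positive and continuous, and it is constant on $(0,\epsilon]$.

Suppose that the largest interval $(0,y_0]$ on which $yh$ is nonincreasing is finite. On it $h$ decreases strictly. By continuity, for $y$ slightly above $y_0$,
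\[
h(y)<h(y_0-\epsilon/2)\le h(y-s)\qquad\mbox{for all }\epsilon\le s<y .
\]
Each ratio $H(y-s)/H(y)$ in Eq.~(\ref{hyd}) is therefore still nondecreasing in $y$. So $yh$ is nonincreasing beyond $y_0$, which is a contradiction.

\medskip
We say that an input $f$ is {\it harder} than $g$, and we write $f\succeq g$, if $(K*f)/(K*g)$ is nondecreasing in $x$ for every $\tau>0$. This relation is transitive, and it can be tested on the input alone.

For the test we consider nonnegative, locally absolutely continuous functions on $0<\xi<\infty$. They must be positive just below $x=1$ and decay faster than any power as $\xi\to\infty$. The building blocks are continued to $x>1$ by their formulas, and $e_0*\Sigma$ is continued by zero. Fix $c\le1/2$ and put
\begin{equation}
f^\sharp=(\partial+c)f=cf-x\frac{df}{dx}.
\end{equation}
We call the pair $(f,g)$ {\it ordered at $c$} if $g^\sharp\ge0$ everywhere and, for some $\xi_*\ge0$,
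\begin{itemize}
\item $f^\sharp\le0$ for $\xi<\xi_*$;
\item $f^\sharp>0$ for $\xi>\xi_*$, and there $g^\sharp/f^\sharp$ is nonincreasing in $\xi$.
\end{itemize}

\begin{lemma}\label{test}
(i) If $(f,g)$ is ordered at $c$, then $f\succeq g$.\\
(ii) If $((\partial+3)f,\,g)$ is ordered at $c$, then $f\succeq e_3*g$.\\
(iii) If $(f^\sharp,f)$ is ordered at $c$, then $K*f$ is log-concave in $y$.
\end{lemma}

\noindent{\it Proof.} (i) Let $f_0$ and $g_0$ be the values at $y=0$. Then
\begin{equation}
K*f=J_c*(f_0\delta+f^\sharp),\qquad f_0=\int_{-\infty}^0e^{cy}f^\sharp\,dy ,
\label{lump}
\end{equation}
and likewise for $g$. As $y$ increases on the real line, $f^\sharp-\lambda g^\sharp$ is first nonnegative and then nonpositive. If the change occurs at $y>0$, Eq.~(\ref{lump}) gives $f_0-\lambda g_0\ge0$. Otherwise $f^\sharp-\lambda g^\sharp\le0$ for all $y>0$. In both cases Lemma \ref{sign} applies with $J=J_c$.

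(ii) Each ratio $J_c(y-s)/J_c(y)$ is nondecreasing in $y$. Since $g^\sharp\ge0$, so is $(K*g)/J_c$, by Eq.~(\ref{lump}). Hence $K/(K*g)$ is nonincreasing. Together with (i), this shows that the ratio of
\[
(\partial+3)(K*f)=f_0K+K*[(\partial+3)f]
\]
to $K*g$ is nonincreasing. Now apply Lemma \ref{sign} with $J=e_3$.

(iii) In the same way, the ratio of $(\partial+c)(K*f)=f_0K+K*f^\sharp$ to $K*f$ is nonincreasing. This ratio is $c+\partial\ln(K*f)$.

\medskip
The last step controls the radiated sea, for any number of splittings.

\begin{lemma}\label{sea}
Suppose that $K*\Phi$ is log-concave for every $\tau>0$. Then $\Phi\succeq g$ implies $\Phi\succeq e_3*g$. If
\begin{equation}
\Phi\succeq e_3*G\qquad\mbox{and}\qquad\Phi\succeq e_3*e_0*\Sigma ,
\label{crit}
\end{equation}
then $r/(K*\Phi)$ is strictly increasing in $y$.
\end{lemma}

\noindent{\it Proof.} If $\Phi\succeq g$, then for each $s\ge0$
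\[
\frac{(K*g)(y-s)}{(K*\Phi)(y)}=\frac{(K*g)(y-s)}{(K*\Phi)(y-s)}\;\frac{(K*\Phi)(y-s)}{(K*\Phi)(y)}
\]
is positive and nondecreasing for $y>s$. The left side vanishes for $y\le s$. Integration against $e_3(s)\,ds$ gives the first claim. Integration against the measures in Eq.~(\ref{rad}) gives the second, and the increase is strict because $m$ has mass in every interval.

\medskip
We obtain a criterion valid for any positive input. Let $U=x\bar u$ and $D=x(\bar d-\bar u)>0$ at $Q_0^2$. At a higher scale,
\begin{equation}
\frac{1}{\bar d/\bar u-1}=\frac{K*U}{K*D}+\frac{r}{K*\Phi}\;\frac{K*\Phi}{K*D}.
\label{master}
\end{equation}
Therefore {\it $\bar d/\bar u$ is strictly increasing in $x$ at all higher scales, provided that $D\succeq U$ and that $D\succeq\Phi$ for some $\Phi$ satisfying the hypotheses of Lemma \ref{sea}.}

\section{Results}

We now apply these tools to the statistical distributions.

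\begin{theorem}\label{main}
Evolve the input (\ref{input}) at LO to any $Q^2>Q_0^2$. Assume that $\mu_1>\mu_2>\mu_3\ge3/2$, $\bar x\le1/5$ and $0\le\tilde b<1/2$.

\noindent (a) Suppose that $1+\tilde b\le\bar b\le3$, that $b_G\le\min(\bar b,3/2)$, and that
\begin{eqnarray}
\tilde A(1-2\tilde b)\ge\bar A\,\bar x\,\Big(\bar b-\frac12\Big)^2\Big(\frac{e^{-\mu_1}}{X_1}+\frac{e^{-\mu_2}}{X_2}\Big),\label{C1}\\
x^{-\bar b-2}e^{\xi}\,\Sigma\quad\mbox{is nonincreasing on }0<x\le1.\label{C2}
\end{eqnarray}
Then $\bar d/\bar u$ is strictly increasing on $0<x<1$.

\noindent (b) Suppose that $\tilde b<b$, $0.45\le b\le0.5$, $b_G\le b+0.55$, and that
\begin{equation}
x^{-9/5}\,\Sigma/q_1\quad\mbox{is nonincreasing on }0<x\le1.
\label{C3}
\end{equation}
Then $d/u$ is strictly decreasing on $0<x<1$.

\noindent In each case the ratio tends to 1 as $x\to0$. As $x\to1$ it tends to the value of the input ratio at $x=1$. The parameters (\ref{par},\ref{strange}) satisfy all these conditions.
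\end{theorem}

\noindent{\it The ratio $\bar d/\bar u$.} We use $c=1/2$ unless stated otherwise, and we put $\beta=\bar b-1/2$. As comparison function we choose
\begin{equation}
\Phi=x^{1/2}\xi^{\beta}e^{-\xi}\quad(\xi\ge\beta),\qquad \Phi=x^{1/2}\beta^{\beta}e^{-\beta}\quad(\xi\le\beta),
\end{equation}
for which $\Phi^\sharp=\max(\xi-\beta,0)\,\Phi$. The criterion requires five checks. In them, increasing and decreasing refer to $\xi$.

1. {\it $K*\Phi$ is log-concave.} For $\xi>\beta$ the ratio $\Phi^{\sharp\sharp}/\Phi^\sharp=\xi-\beta-\xi/(\xi-\beta)$ increases. For $\xi<\beta$ both functions vanish. So Lemma \ref{test}(iii) applies.

2. {\it $\Phi\succeq G$.} Let $B=\xi/(e^\xi-1)$, which decreases, and $Y=\xi+B\ge1$, which increases. Then $G^\sharp=(Y-b_G+1/2)G\ge0$. For $\xi>\beta$,
\begin{equation}
\frac{G^\sharp}{\Phi^\sharp}\propto\frac{\xi^{b_G-\bar b}}{1-e^{-\xi}}\Big[1+\frac{B+\bar b-b_G}{\xi-\beta}\Big],
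\end{equation}
which decreases. By Lemma \ref{sea} we also have $\Phi\succeq e_3*G$.

3. {\it $\Phi\succeq e_3*e_0*\Sigma$.} We use Lemma \ref{test}(ii) with $c=0$ and $g=e_0*\Sigma$. Here $g^\sharp$ equals $\Sigma$ for $x<1$ and zero for $x>1$, and $(\partial+3)\Phi>0$. For $\xi<\beta$ one has $\partial(\partial+3)\Phi=-5\Phi/4$. For $\xi>\beta$,
\begin{equation}
\partial(\partial+3)\Phi=\Big[1-\frac{2(\bar b-1)}{\xi}-\frac{\bar b(3-\bar b)}{\xi^2}\Big]\xi^2\Phi .
\end{equation}
The bracket increases and $\xi^2\Phi\propto x^{\bar b+2}e^{-\xi}$. So the pair is ordered, by Eq.~(\ref{C2}).

4. {\it $D\succeq\Phi$.} Put $\omega_i=e^{-\mu_i}/X_i$ and $\ell_i=\ell(\xi+\mu_i)$. Then
\[
D=\bar q_3-\bar q_1=\bar A\,x^{\bar b}e^{-\xi}\eta,\qquad \eta=\omega_3\ell_3-\omega_1\ell_1>0 .
\]
For $v\ge3/2$ both $\ell'(v)$ and $-\ell''(v)$ are positive and decreasing, since $\ell'''=\ell'(1-6\ell')>0$ there. As $\omega_3>\omega_1$, it follows that $\eta'>0$ and $\eta''<0$. Now $D^\sharp$ has the sign of $(\xi-\beta)\eta-\xi\eta'$, which is negative for $\xi\le\beta$. For $\xi>\beta$,
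\begin{equation}
\frac{D^\sharp}{\Phi^\sharp}\propto\eta-\frac{\xi}{\xi-\beta}\,\eta'
\label{DPhi}
\end{equation}
increases to a positive limit. Hence $(D,\Phi)$ is ordered, with a threshold $\xi_*>\beta$.

5. {\it $D\succeq U$.} We have
\[
w^\sharp=[\xi\ell(\xi)+1/2-\tilde b]\,w,\qquad \bar q_i^\sharp=(\xi\ell_i-\beta)\,\bar q_i .
\]
The second expression can be negative only for $\xi<2\beta$. There $x\le1$, so $\bar q_i\le2\bar A\omega_i\,\bar x\xi\,x^{\tilde b}n(\xi)$. Using $\ell_i\ge1/2$ and $\xi(2\beta-\xi)\le\beta^2$, we get
\[
\bar q_i^\sharp\ge-\bar A\omega_i\,\bar x\beta^2\,x^{\tilde b}n(\xi).
\]
Thus Eq.~(\ref{C1}) ensures $U^\sharp\ge0$.

It remains to show that $U^\sharp/D^\sharp$ decreases for $\xi>\xi_*$. For the diffractive term,
\begin{equation}
\frac{w^\sharp}{\Phi^\sharp}\propto\xi^{\tilde b-\bar b}\ell(\xi)^2\Big[1+\frac{\beta+(1/2-\tilde b)/\ell(\xi)}{\xi-\beta}\Big].
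\end{equation}
The bracket decreases, and so does the prefactor, because $2\xi n(\xi)<1\le\bar b-\tilde b$. By Eq.~(\ref{DPhi}), $w^\sharp/D^\sharp$ decreases too. For the other terms, $0<D^\sharp<(\xi\ell_3-\beta)D$ shows that $\xi\ell_3>\beta$. For $i=1,2$ the ratio
\begin{equation}
t_i=\frac{\bar q_i^\sharp}{\bar q_3^\sharp}=\frac{\bar q_i}{\bar q_3}\Big[1+\frac{\ell_i-\ell_3}{\ell_3-\beta/\xi}\Big]
\end{equation}
is then a product of positive decreasing factors. So $(\bar q_1^\sharp+\bar q_2^\sharp)/D^\sharp=(t_1+t_2)/(1-t_1)$ decreases.

The monotonicity in (a) now follows from Eq.~(\ref{master}).

\medskip
\noindent{\it The ratio $d/u$.} Here the comparison function is the dominant component $q_1$, and we use $c=b$ unless stated otherwise. Then $q_i^\sharp\propto\xi^{b+1}\ell'(\xi-\mu_i)$. There are four checks.

1. {\it $K*q_1$ is log-concave.} The ratio $q_1^{\sharp\sharp}/q_1^\sharp=\xi\tanh[(\xi-\mu_1)/2]-1$ is positive exactly on a half-line, and it increases there.

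2. {\it $q_1\succeq q_2,\,q_3,\,w$.} Since $\ell'$ is log-concave, $\ell'(\xi-\mu)/\ell'(\xi-\mu_1)$ decreases for $\mu<\mu_1$. This settles $q_2$ and $q_3$. It also settles $w$, because
\begin{equation}
\frac{w^\sharp}{q_1^\sharp}\propto\xi^{\tilde b-b}\,\frac{\ell'(\xi)}{\ell'(\xi-\mu_1)}\Big[1+\frac{b-\tilde b}{\xi\ell(\xi)}\Big].
\end{equation}

3. {\it $q_1\succeq e_3*G$.} Let $\Psi=x^be^{-\xi}$. Since $\Psi^\sharp/q_1^\sharp\propto\ell(\xi-\mu_1)^{-2}$, we have $q_1\succeq\Psi$. It is therefore enough to show that $((\partial+3)\Psi,G)$ is ordered. With $\gamma=b_G-b$,
\[
[(\partial+3)\Psi]^\sharp=\xi(\xi+2-b)\Psi>0,\qquad G^\sharp=(Y-\gamma)G>0 .
\]
The second divided by the first is proportional to $\xi^{\gamma-2}Y(Y-\gamma)/(\xi+2-b)$. Using $\xi Y'=(1-B)Y$, its logarithmic derivative with respect to $\ln\xi$ is
\begin{equation}
\gamma-1+T,\qquad T=\frac{2-b}{\xi+2-b}+\frac{\gamma-BY}{Y-\gamma}-B .
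\end{equation}
This grows with $\gamma$ and with $2-b$. So we need only $T\le0.45$ for $\gamma=0.55$ and $2-b=1.55$. The product $BY=(\xi/2)^2/\sinh^2(\xi/2)$ decreases, and it exceeds $0.6$ for $\xi\le2.5$. Hence:
\begin{itemize}
\item For $\xi\le2$, the bound $B\ge1-\xi/2$ gives $T\le1.55/(\xi+1.55)+\xi/2-1$. This convex function is below $0.44$ at both ends of the interval.
\item For $2\le\xi\le2.5$, $T\le1.55/3.55<0.44$.
\item For $2.5\le\xi\le4$, we have $BY>0.304$, $Y>2.72$ and $B>0.074$. So $T<0.383+0.114-0.074<0.43$.
\item For $\xi\ge4$, $T\le1.55/5.55+0.55/3.45<0.44$.
\end{itemize}

4. {\it $q_1\succeq e_3*e_0*\Sigma$.} We use Lemma \ref{test}(ii) with $c=0$. Write $\ell=\ell(\xi-\mu_1)$, $v=\xi\ell$, $k_1=2-2b\le1.1$ and $k_0=b(3-b)>1.1$. Then $(\partial+3)q_1=(v+3-b)q_1>0$, and
\begin{equation}
\partial(\partial+3)q_1=\Pi\,q_1,\qquad \Pi=v\,[\xi(2\ell-1)+k_1]-k_0 .
\end{equation}
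Differentiation gives
\begin{eqnarray}
\xi\Pi'-\frac95\Pi&=&\frac{v^2-4k_1v+9k_0}{5}\nonumber\\
&&+\,\xi^2\ell'\Big[2v+\xi(2\ell-1)+k_1-\frac15\Big].
\end{eqnarray}
The quadratic is positive, since $4k_1^2<9k_0$. Where $\Pi\ge0$, the last bracket is at least $2v+k_0/v-1/5>0$. So $\Pi$ is positive exactly on a half-line, and $\xi^{-9/5}\Pi$ increases there. The pair is ordered, by Eq.~(\ref{C3}).

Lemma \ref{sea} now applies with $\Phi=q_1$. At the higher scale,
\begin{equation}
\frac{1}{1-d/u}=\frac{1+(K*q_2+K*w+r)/(K*q_1)}{1-(K*q_3)/(K*q_1)} .
\end{equation}
The numerator increases strictly with $y$. The denominator is positive and nonincreasing in $y$. This proves the monotonicity in (b).

\medskip
\noindent{\it The end points.} As $y\to0$, $(K*F)/(K*e_0)$ tends to the value of $F$ at $x=1$. On the other hand $r/(K*e_0)\to0$, because Eq.~(\ref{rad}) writes $r$ as $K$ convolved with a function of order $y$. This gives the limits at $x=1$. As $x\to0$, Lemma \ref{kernel} gives $K*D=O(x^{1/2})$ in case (a) and $K*q_1=O(x^b)$ in case (b). It also bounds $K*w$ below by a positive multiple of $x^{\tilde b}$. So both ratios tend to 1.

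\medskip
\noindent{\it The fitted parameters.} Equation (\ref{par}) gives $\mu_1=5.278$, $\mu_2=3.411$, $\mu_3=2.711$ and $b_G-b=0.549$. The conditions on the exponents hold, and Eq.~(\ref{C1}) reads $0.134\ge0.061$. For Eqs.~(\ref{C2},\ref{C3}) we introduce
\[
E[F]=\frac{d\ln(e^\xi F)}{d\ln\xi}.
\]
Every term of $\Sigma$ is a positive multiple of some $x^pn(\xi-\mu)$, for which $E=p+\xi n(\xi-\mu)$. The quantity $E[\Sigma]$ is the mean of these values, weighted by the terms.

The maximum $W$ of $\xi n(\xi-\mu)$ solves $W+\ln W=\mu-1$. It is reached at $\xi=W+1$, beyond which the function decreases. It is below $3.14$, $1.82$ and $0.28$ for $\mu=\mu_1$, $\mu_2$ and $0$ respectively. The ratio $2q_2/q_1$ decreases to $2(X_2/X_1)e^{\mu_2-\mu_1}>0.19$. Finally,
\begin{equation}
\frac{S}{q_1}\le59.33\,x^{8.594}(e^{-\mu_1}+e^{-\xi})\le0.303\,x^{8.594}+0.0013 ,
\end{equation}
where the second term has been replaced by its maximum, at $\xi=8.594$.

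Condition (\ref{C2}) means $E[\Sigma]\le3.301$. All terms other than $q_1$ and $S$ have $p\le1.301$ and $\mu\le\mu_2$, so they obey this bound separately. Moreover $E[q_2]<3.301-1$ and $E[S]<3.301+6.1$. It is therefore sufficient that
\begin{equation}
V=\xi n(\xi-\mu_1)-2.83-\frac{2q_2}{q_1}+6.1\,\frac{S}{q_1}\le0 .
\end{equation}
The bounds above give
\begin{center}
\begin{tabular}{ccccc}
\hline
range of $\xi$ & $\xi n(\xi-\mu_1)$ & $2q_2/q_1$ & $S/q_1$ & $V$\\
\hline
$(0,\,5.2]$ & $<3.14$ & $>0.35$ & $<0.002$ & $<-0.02$\\
$[5.2,\,7.5]$ & $<2.71$ & $>0.19$ & $<0.012$ & $<-0.2$\\
$[7.5,\,1/\bar x]$ & $<0.74$ & $>0.19$ & $<0.305$ & $<-0.4$\\
\hline
\end{tabular}
\end{center}

Condition (\ref{C3}) means $E[\Sigma]-E[q_1]\le1.8$. For each term, $E-E[q_1]\le p-b$. This bound is zero for $q_1$ and $q_2$, $8.594$ for $S$, and at most $0.83$ for the others. It is therefore sufficient that $6.794\,S\le1.8\,(q_1+2q_2)$, which holds because $6.794\times0.305<1.8\times1.19$. This completes the proof of Theorem \ref{main}.

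\medskip
Let us draw the consequences for the parameters (\ref{par}). At $x=1$, in units of $e^{-1/\bar x}$, one has $w=0.294$ and
\[
(\bar q_1,\bar q_2,\bar q_3)=(0.096,\,0.958,\,2.428),\qquad (q_1,q_2,q_3)=(180.3,\,18.07,\,7.13).
\]
Hence, for all $0<x<1$ and $Q^2>Q_0^2$,
\begin{equation}
1<\frac{\bar d}{\bar u}<R_1\simeq2.73,\qquad 1>\frac du>\rho_1\simeq0.128 ,
\label{range}
\end{equation}
where $R_1$ and $\rho_1$ are the input ratios at $x=1$. At each scale, every value in these ranges is taken exactly once.

The helicity distributions inherit this behavior. At LO the polarized nonsinglet kernel is also $K$, so the relations $\Delta\bar u-\Delta\bar d=\bar d-\bar u$ and $\Delta u-\Delta d=u-d$ of Ref.~\cite{bs19} hold at all scales. Therefore
\begin{equation}
\frac{\Delta\bar u-\Delta\bar d}{\bar u+\bar d}\qquad\mbox{and}\qquad\frac{\Delta u-\Delta d}{u+d}
\end{equation}
increase strictly with $x$, from 0 to $0.46$ and from 0 to $0.77$ respectively.

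We finally show that Theorem \ref{main}(a) has no literal counterpart at the next order.

\begin{theorem}\label{nlo}
Evolve the input (\ref{input}), with the parameters (\ref{par},\ref{strange}), by solving exactly the evolution equations with the NLO $\overline{\rm MS}$ kernels. For any $Q^2>Q_0^2$, there is no interval $x_1<x<1$ on which $\bar u$ is positive and $\bar d/\bar u$ is nondecreasing.
\end{theorem}

\noindent{\it Proof.} We use the moments $f_N=\int_0^1x^{N-1}f\,dx$ of the number densities, with $t=\ln(Q^2/Q_0^2)$ and $a=\alpha_s/2\pi$. For $N\to\infty$ the moments of the kernels through two loops behave as \cite{cfp,vogt}
\begin{eqnarray}
\gamma^V_{qq}=-2C_F\,a(1+\kappa a)\ln N+O(1),\nonumber\\
\gamma_{gg}=-2C_A\,a(1+\kappa a)\ln N+O(1),\nonumber\\
\gamma_{qg}=-T_R(C_A-C_F)\,a^2\,\frac{\ln^2N}{N}+O\Big(\frac{\ln N}{N}\Big).
\label{largeN}
\end{eqnarray}
Here $\kappa=C_A(67/18-\pi^2/6)-5n_f/9>0$ and $\gamma^V_{qq}$ is the flavor diagonal quark kernel. In addition $\gamma_{gq}=O(\ln^2N/N)$, and the remaining kernels between quarks and antiquarks are $O(1/N)$.

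Divide all moments by $\exp\int_0^t\gamma_{qq}^V\,dt'$, which behaves as a power of $N$, and mark the results with a hat. In the new system the diagonal entries are bounded above and the off-diagonal ones tend to zero. The initial moments are $f(1)/N+O(N^{-2})$. By Gronwall's inequality all hatted moments remain $O(1/N)$ on a bounded interval of $t$. For the gluon this gives
\[
\hat g_N(t)=g_N(0)\exp\int_0^t(\gamma_{gg}-\gamma^V_{qq})\,dt'+O\Big(\frac{\ln^2N}{N^2}\Big).
\]
Each of the two hatted antiquark moments equals its initial value plus $I_N+O(N^{-2})$, with the common term
\begin{equation}
I_N=\int_0^t\gamma_{qg}\,\hat g_N\,dt'=-[C+o(1)]\,\frac{\ln N}{N^2},\qquad C>0 .
\end{equation}
Indeed the input gluon is positive at $x=1$, and the exponential restricts the integral to $t'$ of order $1/\ln N$. Consequently $\bar d_N/\bar u_N\to R_1$. The hatted moment of $\bar d-R_1\bar u$ is
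\begin{equation}
[(R_1-1)\,C+o(1)]\,\frac{\ln N}{N^2}>0 .
\label{over}
\end{equation}

Suppose now that an interval $(x_1,1)$ as in the statement exists. Any region $x<x_2$ with $x_2<1$ gives an exponentially small contribution to the moments. If $\bar d/\bar u$ exceeded $R_1$ at some point of the interval, monotonicity would force $\lim\bar d_N/\bar u_N>R_1$. So $\bar d-R_1\bar u\le0$ on $(x_1,1)$. Its moment is then bounded above by an exponentially small quantity, in contradiction with Eq.~(\ref{over}).

\section{Conclusions}

The rise of $\bar d/\bar u$ and the fall of $d/u$ predicted in Ref.~\cite{bs19} are exact properties of the LO evolution of the statistical distributions. They hold at every $x$ and every higher scale, with the scale independent ranges of Eq.~(\ref{range}). The criterion behind them involves only derivatives of the input, so it can be tried on other parametrizations. We have not checked it for the refit of Ref.~\cite{b26}, whose exponents and potentials lie outside the hypotheses of Theorem \ref{main}.

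At NLO, the order at which the parameters were fitted, the rise cannot hold up to $x=1$. The obstruction is the threshold double logarithm in Eq.~(\ref{largeN}), which competes with the LO kernel only when $a\ln^2N$ is of order one. We expect the rise to survive at NLO in the range covered by SeaQuest, in line with the curves of Ref.~\cite{bs19}, but we have not proved this.

\end{document}
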